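\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Einstein calibrated submanifolds of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Scala conjectured that a minimal submanifold of Euclidean space whose induced metric is Einstein must be totally geodesic. We prove this for special Lagrangian submanifolds of $\C^n$ with $n\le 25$, and for all associative and coassociative submanifolds of $\R^7$. The Lagrangian result also holds in complex hyperbolic space. No compactness or completeness is assumed. Their role is taken by a minimum principle on the space of formal solutions of the Gauss and Codazzi equations, which we derive from real differential algebra.
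\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with minimal submanifolds whose induced metric is Einstein. A minimal submanifold of Euclidean space has non-positive Ricci curvature, and it is Ricci-flat only when it is totally geodesic. Di Scala \cite{DS} conjectured that a negative Einstein constant cannot occur, even locally, and he proved this for K\"ahler--Einstein metrics. The conjecture is also known for surfaces \cite{Br}, in codimension two \cite{Ma}, and for $n$-manifolds of constant curvature in codimension at most $n-1$ \cite{Mo}. In general it is open.

The calibrated submanifolds of Harvey and Lawson \cite{HL} form the main source of minimal submanifolds of higher codimension. Complex submanifolds are covered by Di Scala's theorem. The other classical families are the special Lagrangian, associative, coassociative and Cayley submanifolds. Ejiri \cite{Ej} classified the minimal Lagrangian submanifolds of constant sectional curvature in complex space forms, which settles the special Lagrangian case for $n\le3$. Later work on minimal Lagrangian submanifolds treats products of two space forms \cite{CHMV}. For the parallel problems on Einstein affine hyperspheres and Legendrian submanifolds, classifications have been obtained in dimension four \cite{HLV,HLX}. We know of no earlier result for general Einstein metrics in dimension five or more. Our first theorem is the following.

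\begin{theorem}\label{thmLag}
Let $M^n$, $2\le n\le 25$, be a minimal Lagrangian submanifold of $\C^n$ or of the complex hyperbolic space $\C H^n$. If the induced metric is Einstein, then $M^n$ is totally geodesic. In particular, for these $n$, a connected Einstein special Lagrangian submanifold of $\C^n$ is an open part of a plane.
\end{theorem}

The proof has two steps. We first differentiate the Einstein condition twice and eliminate the second derivatives of the second fundamental form $h$ by the Ricci identity. This kind of elimination was used for Lagrangian submanifolds of constant curvature in \cite{DVW} and \cite[Lemma 5.1]{LMVVW}. Here it shows that the Laplacian of a quartic invariant $\tau$ of $h$ is a polynomial in $h$, and this polynomial is negative for $n\le25$.

On a compact manifold that would finish the proof, but a germ of a submanifold need not contain a minimum of $\tau$. In the second step we therefore minimize $\tau$ over all formal power series solutions at once. We prove that the minimum is attained and that $\Delta\tau\ge0$ there (Theorem \ref{thmMin}). This principle holds in every dimension and needs only constant scalar curvature.

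For the two calibrations of $G_2$ geometry we obtain a complete answer.

\begin{theorem}\label{thmG2}
Let $M$ be a connected associative or coassociative submanifold of $\R^7$. If the induced metric is Einstein, then $M$ is an open part of a plane.
\end{theorem}

The closest earlier work is due to Lotay, who reports in the introduction of \cite{Lo} a classification of the associative submanifolds of constant curvature in $S^7$. The pointwise algebra is the same in $S^7$ and in $\R^7$, so Lemma \ref{lemOct} below is presumably implicit in that work.

These results do not settle the conjecture for all calibrated submanifolds. Special Lagrangian submanifolds of dimension $n\ge26$ remain open. So do Cayley submanifolds, apart from those covered by Theorem \ref{thmLag} and Proposition \ref{propFour}.

Section 2 fixes the notation and records the first consequence of the Einstein condition. Section 3 contains the minimum principle, and Section 4 the proof of Theorem \ref{thmLag}. The coassociative and associative cases of Theorem \ref{thmG2} are proved in Sections 5 and 6.

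\section{Minimal submanifolds with Einstein induced metric}

We call a metric $g$ Einstein if $\Ric$ is a constant multiple of $g$. For surfaces this means constant curvature. Throughout, $\{e_i\}$ is an orthonormal tangent frame.

Let $M^n$ be either a minimal submanifold of Euclidean space or a minimal Lagrangian submanifold of a complex space form. In both cases the Codazzi equation says that $\nabla h$ is totally symmetric. By the Gauss equation, $M^n$ is Einstein if and only if
\begin{equation}\label{einstein}
\sum_a\langle h(X,e_a),h(Y,e_a)\rangle=\kappa\,g(X,Y)
\end{equation}
for a constant $\kappa\ge0$. It is totally geodesic if and only if $\kappa=0$.

\begin{lemma}\label{lemOrth}
If \eqref{einstein} holds, then $\sum_a\langle(\nabla_Xh)(Y,e_a),h(Z,e_a)\rangle=0$ for all tangent vectors $X,Y,Z$.
\end{lemma}

\begin{proof}
The expression is symmetric in $X,Y$ by the Codazzi equation. It is skew-symmetric in $Y,Z$ by the derivative of \eqref{einstein}. A trilinear form with both properties vanishes.
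\end{proof}

Now let $M^n$ be minimal Lagrangian in a complex space form of holomorphic sectional curvature $4c$. Put $C(X,Y,Z)=\langle h(X,Y),JZ\rangle$, let $C_X$ be the symmetric endomorphism defined by $C(X,\cdot,\cdot)$, and write $C_i=C_{e_i}$. Then $C$ is totally symmetric and (see \cite{CO})
\begin{equation}\label{structure}
\tr C_X=0,\qquad \nabla C\ \text{is totally symmetric},\qquad R(X,Y)=c\,X\wedge Y+[C_X,C_Y],
\end{equation}
where $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. With $R_{ij}=R(e_i,e_j)$, the Ricci identity reads
\begin{equation}\label{ricci}
(\nabla_i\nabla_jC-\nabla_j\nabla_iC)_k=[R_{ij},C_k]-C_{R_{ij}e_k}.
\end{equation}
Since $C$ is divergence-free by \eqref{structure}, this gives the Simons-type identity
\begin{equation}\label{simons}
(\Delta C)_j=\sum_i\big([R_{ij},C_i]-C_{R_{ij}e_i}\big).
\end{equation}
Its right hand side is a polynomial in $C$.

\section{A minimum principle for germs of minimal Lagrangian submanifolds}

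Fix $n$, $c$ and a constant $s$. A \emph{formal solution} is a pair $(g,C)$ of symmetric tensors with components in $\R[[x_1,\dots,x_n]]$, with $g(0)$ positive definite, which satisfies \eqref{structure} and $|C|^2=s$. The Taylor expansion at any point of a minimal Lagrangian submanifold with $|h|^2=s$ is a formal solution. All identities of tensor calculus remain valid for formal solutions.

Let $\mathcal P_m$ be the span of the constants and of the complete contractions of tensor products of $C,\nabla C,\dots,\nabla^mC$. Let $\mathcal F$ be the set of all formal solutions, or of those which satisfy some further tensor equations that are polynomial in $C$ and its covariant derivatives. Equation \eqref{einstein} is an example.

\begin{theorem}\label{thmMin}
Suppose that $\mathcal F\ne\emptyset$, and let $\phi\in\mathcal P_m$. Then $\phi(0)$ attains a minimum on $\mathcal F$. At every minimizer, $d\phi(0)=0$ and $\Delta\phi(0)\ge0$.
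\end{theorem}

We start with a priori bounds. The iteration in their proof is akin to the one used by Bryant \cite{Br} for surfaces.

\begin{lemma}\label{lemBound}
For every $k$, the number $|\nabla^kC|(0)$ is bounded on $\mathcal F$.
\end{lemma}

\begin{proof}
For any tensor $T$, the commutator $[\Delta,\nabla]T$ is a sum of contractions of $R\otimes\nabla T$ and $\nabla R\otimes T$. Hence \eqref{structure}, \eqref{simons} and induction show that $\Delta\nabla^kC$ is a universal polynomial in $C,\dots,\nabla^kC$. By the product rule,
\[
\Delta\mathcal P_{k-1}\subset\mathcal P_k,\qquad \Delta|\nabla^kC|^2-2|\nabla^{k+1}C|^2\in\mathcal P_k .
\]
A second induction gives $\Delta^k|C|^2-2^k|\nabla^kC|^2\in\mathcal P_{k-1}$ for $k\ge1$. As $|C|^2$ is constant, $|\nabla^kC|^2$ equals a fixed element of $\mathcal P_{k-1}$. The bounds follow by induction on $k$.
\end{proof}

We need two results from algebra.

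\begin{itemize}
\item[(A)] (Tressl \cite[Theorem 1]{Tr}.) Let $\mathcal S$ be an integral domain with finitely many commuting derivations, which is differentially finitely generated over a subfield $\R$ of constants. Then there are a finitely generated $\R$-subalgebra $\mathcal B\subset\mathcal S$ and a non-zero $b\in\mathcal B$ such that $\mathcal S[b^{-1}]$ is a polynomial ring over $\mathcal B[b^{-1}]$, possibly in infinitely many variables.
\item[(B)] (Artin--Lang, see \cite[Section 4.1]{BCR}.) Let $\mathcal S'$ be a finitely generated $\R$-subalgebra of an ordered field, and let $f_1,\dots,f_r\in\mathcal S'$ be positive. Then there is an $\R$-algebra homomorphism $\chi:\mathcal S'\to\R$ with $\chi(f_i)>0$ for all $i$.
\end{itemize}
Passing from ordered differential fields to real solutions in this way is familiar in differential algebra, and goes back to Singer \cite{Si}.

\medskip
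\noindent\textbf{Proof of Theorem \ref{thmMin}:}
\emph{Step 1: the minimum is attained.} By Lemma \ref{lemBound}, the infimum $\mu$ of $\phi(0)$ on $\mathcal F$ is finite. Take a minimizing sequence and write each of its terms in formal normal coordinates. In these coordinates every Taylor coefficient of $g$ and $C$ is a universal polynomial in the components of the tensors $\nabla^kR(0)$ and $\nabla^kC(0)$. So each coefficient is bounded along the sequence, and a diagonal subsequence converges coefficientwise.

The limit has $g(0)=\mathrm{Id}$. It satisfies the equations defining $\mathcal F$, because each Taylor coefficient of these equations depends polynomially on finitely many coefficients of $g$ and $C$. Thus it is a minimizer.

\emph{Step 2: the lowest order term is non-negative.} Let $(g,C)$ be a minimizer. Suppose that $\phi-\mu\neq0$ and that its non-zero homogeneous part $\psi$ of lowest degree takes a negative value. After a linear change of coordinates, $\psi(1,0,\dots,0)<0$.

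List the monomials by increasing degree, and within each degree in decreasing lexicographic order, so that the power of $x_1$ comes first. Call a non-zero series positive if its first non-zero coefficient in this list is positive. This makes $\R[[x]]$ an ordered ring, and its fraction field an ordered field. The following elements are positive in this ordering:
\begin{equation}\label{positive}
\mu-\phi,\qquad\text{the leading principal minors of }(g_{ij}).
\end{equation}

Let $\mathcal S\subset\R[[x]]$ be the $\R$-algebra generated by $g_{ij}$, $g^{ij}$, $C_{ijk}$ and all their partial derivatives. Choose $\mathcal B$ and $b$ as in (A). The elements \eqref{positive} lie in a subring $\mathcal S'=\mathcal B[b^{-1}][y_1,\dots,y_r]$ which involves only finitely many of the variables. By (B) there is a homomorphism $\chi:\mathcal S'\to\R$ which is positive on them. Extend $\chi$ to $\mathcal S[b^{-1}]$ by sending the other variables to zero, and put
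\[
\hat\chi(f)=\sum_\alpha\chi(\partial^\alpha f)\,\frac{x^\alpha}{\alpha!},\qquad f\in\mathcal S .
\]

By the Leibniz rule, $\hat\chi:\mathcal S\to\R[[x]]$ is an algebra homomorphism, and it commutes with partial derivatives. It therefore preserves every polynomial differential equation with constant real coefficients. By \eqref{positive}, the matrix $\hat\chi(g)(0)$ is positive definite. Hence $(\hat\chi(g),\hat\chi(C))\in\mathcal F$. The value of $\phi(0)$ for this solution is $\chi(\phi)<\mu$, which is a contradiction.

So either $\phi=\mu$ or $\psi\ge0$. In both cases the linear part of $\phi$ vanishes and its quadratic part is non-negative. This gives $d\phi(0)=0$ and $\Delta\phi(0)\ge0$.
\qed

\section{Einstein minimal Lagrangian submanifolds}

In this section we assume \eqref{einstein} with $\kappa>0$. Rescaling the metric does not change the sign of $c$, so we may take $\kappa=1$. Then
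\begin{equation}\label{normal}
\tr C_i=0,\qquad \tr(C_iC_j)=\delta_{ij},\qquad \sum_iC_i^2=\mathrm{Id}.
\end{equation}

\subsection{Algebraic inequalities}

The tensor $\Theta_{ijk}=\tr(C_iC_jC_k)$ is totally symmetric. Define
\[
\tau=\sum_{i,j}\tr\big((C_iC_j)^2\big),\qquad p=|\Theta|^2,\qquad r=\sum_{i,j,k}\tr\big((C_iC_jC_k)^2\big).
\]
Consider the self-adjoint map $Z\mapsto\sum_mC_mZC_m$ on matrices. Let $\Sigma$ be its restriction to symmetric matrices and $\Lambda$ its restriction to skew-symmetric matrices. The symmetry of $C$ gives
\begin{equation}\label{SigmaLambda}
\Sigma(C_k)=\Theta_k,\qquad \langle\Theta,C\rangle=\tau,\qquad \Lambda(X\wedge Y)=[C_X,C_Y].
\end{equation}
We write $\Tr$ for the trace of an operator on a space of matrices. On skew-symmetric matrices we use the inner product $-\frac12\tr(ZZ')$, for which the $e_i\wedge e_j$ with $i<j$ are orthonormal.

The trace of $Z\mapsto AZA^T$ is $\frac12((\tr A)^2+\tr A^2)$ on symmetric matrices, and $\frac12((\tr A)^2-\tr A^2)$ on skew-symmetric ones. Applying this to products of the $C_i$, we get
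\begin{equation}\label{traces}
\Tr\Lambda=-\frac n2,\quad \Tr\Lambda^2=\frac{n-\tau}2,\quad \Tr\Lambda^3=\frac{p-r}2,\quad \Tr\Sigma^2=\frac{n+\tau}2,\quad \Tr\Sigma^3=\frac{p+r}2 .
\end{equation}
Put $\Xi=\mathrm{Id}-2\Lambda$ and $q=\Tr(\Lambda^2\Xi)$. By \eqref{traces},
\begin{equation}\label{tracesXi}
\Tr\Xi=\frac{n(n+1)}2,\qquad \Tr(\Lambda\Xi)=-\frac{3n-2\tau}2,\qquad 2q=n-\tau-2p+2r .
\end{equation}

\begin{lemma}\label{lemIneq}
Every totally symmetric tensor $C$ with \eqref{normal} satisfies
\begin{itemize}
\item[(i)] $q\ge\dfrac{(3n-2\tau)^2}{2n(n+1)}$;
\item[(ii)] $-\dfrac{n(n-2)}{2(n+2)}\le\tau\le n$;
\item[(iii)] $6p\le3n+3\tau-2q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a skew-symmetric $Z$, let $(Z\cdot C)_{ijk}=\sum_m(Z_{im}C_{mjk}+Z_{jm}C_{imk}+Z_{km}C_{ijm})$. Each of the three terms has squared norm $\tr(ZZ^T)$. The inner product of any two of them is $\tr(Z\Lambda(Z))$. Hence $|Z\cdot C|^2=6\langle Z,\Xi Z\rangle$, so $\Xi\ge0$. The Cauchy--Schwarz inequality now gives $(\Tr\Lambda\Xi)^2\le\Tr\Xi\cdot\Tr(\Lambda^2\Xi)$. By \eqref{tracesXi} this is (i).

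(ii) The upper bound follows from $\Tr\Lambda^2\ge0$. For the lower bound, consider the totally symmetric tensor
\[
S_{ijkl}=\sum_m\big(C_{ijm}C_{klm}+C_{ikm}C_{jlm}+C_{ilm}C_{jkm}\big).
\]
As an operator on symmetric matrices, $S=\Pi+2\Sigma$, where $\Pi$ is the orthogonal projection onto $\Span\{C_m\}$. By \eqref{SigmaLambda} we have $\Tr\Pi=n$, $\Tr(\Pi\Sigma)=\tau$ and $\Tr(\Pi\Sigma^2)=p$. Together with \eqref{traces}, this gives
\begin{equation}\label{Straces}
|S|^2=\Tr S^2=3n+6\tau,\qquad \Tr(S^2\Sigma)=\tau+6p+2r .
\end{equation}
The tensor $\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$ has squared norm $3n(n+2)$, and its inner product with $S$ is $6n$. So $3n+6\tau\ge12n/(n+2)$, which is the lower bound.

(iii) Put $W_{ijkab}=\sum_mS_{ijkm}C_{mab}$. Let $\sigma_1$ interchange the indices $j$ and $a$, and let $\sigma_2$ interchange $k$ and $b$. Then
\[
|W|^2=|S|^2,\qquad \langle W,\sigma_1W\rangle=\langle W,\sigma_2W\rangle=\Tr(S^2\Sigma).
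\]
Since $S(C_l)=C_l+2\Theta_l$, we also have
\[
\langle W,\sigma_1\sigma_2W\rangle=\sum_{i,l,m}S(C_l)_{im}\,S(C_m)_{il}=|C+2\Theta|^2=n+4\tau+4p .
\]
Using \eqref{Straces}, we obtain
\begin{align*}
0\le\tfrac14|(1-\sigma_1)(1-\sigma_2)W|^2&=(3n+6\tau)-2(\tau+6p+2r)+(n+4\tau+4p)\\
&=4(n+2\tau-2p-r).
\end{align*}
Eliminating $r$ by the last equation of \eqref{tracesXi} gives (iii).
\end{proof}

\subsection{The Laplacian of $\tau$}

The next identity is the main step. It holds for all $n$ and $c$, and its right hand side contains no derivative of $C$.

\begin{proposition}\label{propLap}
If $(g,C)$ satisfies \eqref{structure} and \eqref{normal}, then
\begin{equation}\label{laptau}
\tfrac14\Delta\tau=c\big((n-5)\tau+9n\big)-(3\tau-2p+6q).
\end{equation}
\end{proposition}

\begin{proof}
We first evaluate \eqref{simons}. We have $\sum_i[e_i\wedge e_j,C_i]=2C_j$ and $\sum_i[[C_i,C_j],C_i]=2\Theta_j-2C_j$. Moreover, $\sum_iR_{ij}e_i=-((n-1)c-1)e_j$. Hence
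\begin{equation}\label{lapC}
\Delta C=\big((n+1)c-3\big)C+2\Theta .
\end{equation}

Let $D_{ij}$ be the symmetric matrix $(\nabla_iC)_j$, and put
\[
\beta=\sum_{i,j,k,l,m}\tr(D_{ij}D_{kl})\,C_{ikm}C_{jlm}.
\]
In the contraction $\tau=\sum C_{ija}C_{kla}C_{ikb}C_{jlb}$, any two of the four factors share exactly one index. The product rule and the symmetry of $\nabla C$ therefore give
\begin{equation}\label{laptau1}
\Delta\tau=4\langle\Delta C,\Theta\rangle+12\beta .
\end{equation}

It remains to compute $\beta$. Lemma \ref{lemOrth} states that
\begin{equation}\label{DC}
\tr(D_{ij}C_k)=0 .
\end{equation}
Differentiating along $e_l$ gives $\tr((\nabla_l\nabla_iC)_jC_k)=-\tr(D_{ij}D_{lk})$. We subtract the same equation with $l$ and $i$ interchanged and use \eqref{ricci}. The result is
\begin{equation}\label{derived}
\tr\big(R_{li}[C_j,C_k]\big)-g(R_{li}e_j,e_k)=\tr(D_{lj}D_{ik})-\tr(D_{ij}D_{lk}).
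\end{equation}
Multiply \eqref{derived} by $(C_iC_l)_{kj}=\sum_mC_{ikm}C_{ljm}$ and sum over all indices. On the right, the first term contributes zero by \eqref{DC}, and the second contributes $-\beta$. On the left, \eqref{SigmaLambda} gives
\[
\sum_{j,k}(C_iC_l)_{kj}[C_j,C_k]=\Lambda^2(e_l\wedge e_i),\qquad
\sum_{j,k}(C_iC_l)_{kj}\,g(R_{li}e_j,e_k)=\tfrac12\tr\big(R_{li}\Lambda(e_l\wedge e_i)\big).
\]
Since $R_{li}=(c+\Lambda)(e_l\wedge e_i)$, we find $-\beta=-4\Tr\big((c+\Lambda)(\Lambda^2-\frac12\Lambda)\big)$. By \eqref{tracesXi}, this means
\begin{equation}\label{beta}
\beta=-2\Tr\big((c+\Lambda)\Lambda\Xi\big)=c(3n-2\tau)-2q .
\end{equation}
Substituting \eqref{lapC} and \eqref{beta} into \eqref{laptau1} proves \eqref{laptau}.
\end{proof}

\subsection{Proof of Theorem \ref{thmLag}}

Suppose that $M^n$ is not totally geodesic, and normalize so that $\kappa=1$. Let $\mathcal F$ be the set of formal solutions with the given $n$ and $c\le0$ which satisfy \eqref{normal}. It is not empty. By Theorem \ref{thmMin}, it contains an element with $\Delta\tau(0)\ge0$. We evaluate \eqref{laptau} at the origin for this element.

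Put $z=3-2\tau/n$. Parts (iii) and (i) of Lemma \ref{lemIneq} give
\[
3\tau-2p+6q\ \ge\ 2\tau-n+\frac{20}3\,q\ \ge\ n\Big(2-z+\frac{10z^2}{3(n+1)}\Big)\ \ge\ n\Big(2-\frac{3(n+1)}{40}\Big).
\]
The last expression is positive for $n\le25$.

Next, $(n-5)\tau+9n$ is non-negative. For $n\le5$ this follows from $\tau\le n$. For $5<n\le25$, the lower bound in Lemma \ref{lemIneq}(ii) gives
\[
(n-5)\tau+9n\ \ge\ \frac{n(n+1)(26-n)}{2(n+2)}>0 .
\]
Since $c\le0$, equation \eqref{laptau} yields $\Delta\tau(0)<0$. This contradiction proves the theorem.
\qed

\begin{remark}
The strict inequality $3\tau-2p+6q>0$ is false for $n=26$. Take the $F_4$-invariant cubic form on $\R^{26}$. It gives equality in the lower bound of Lemma \ref{lemIneq}(ii), so $(n-5)\tau+9n=0$. It is also the cubic form of the parallel minimal Lagrangian immersion of $E_6/F_4$ into $\C P^{26}$ (see \cite{Na}). Hence $3\tau-2p+6q=0$ by \eqref{laptau}.
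\end{remark}

\section{Einstein coassociative submanifolds}

On an oriented Riemannian $4$-manifold, the skew-symmetric endomorphisms split as $\Lambda^+\oplus\Lambda^-$. Choose local bases $I_1,I_2,I_3$ of $\Lambda^+$ and $J_1,J_2,J_3$ of $\Lambda^-$, each satisfying the quaternion relations. The $I_i$ commute with the $J_b$, and the nine products $I_iJ_b$ form a basis of the trace-free symmetric endomorphisms. The shape operators of a minimal submanifold $M^4$ of Euclidean space can therefore be written as
\[
A_\xi=\sum_{i,b}\langle P(I_i)J_b,\xi\rangle\,I_iJ_b
\]
for a unique bundle map $P:\Lambda^+\to\mathrm{Hom}(\Lambda^-,T^\perp M)$.

We use the following local theorem of Di Scala \cite{DS}: a minimal isometric immersion of a K\"ahler--Einstein manifold into Euclidean space is totally geodesic.

\begin{proposition}\label{propFour}
Let $M^4$ be an oriented Einstein minimal submanifold of Euclidean space, of any codimension. If $P$ has a non-trivial kernel at every point, then $M^4$ is totally geodesic.
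\end{proposition}

\begin{proof}
Suppose that $\kappa>0$. We work on an open set where $\mathcal K=\ker P$ has constant rank, which is $1$ or $2$. Fix a tangent vector $X$ and write $\dot P=\nabla_XP$. Lemma \ref{lemOrth} becomes
\[
\sum_{i,j,a,b}\langle\dot P(I_i)J_a,P(I_j)J_b\rangle\,I_iI_jJ_aJ_b=0 .
\]
The $\Lambda^+$-component of this equation comes from the terms with $a=b$ and $i\ne j$. It shows that $\langle\dot P(I),P(I')\rangle$ is symmetric in $I,I'\in\Lambda^+$.

Let $I$ be a section of $\mathcal K$ and put $I'=\nabla_XI$. Differentiating $P(I)=0$ gives $\dot P(I)=-P(I')$. Hence
\[
|P(I')|^2=-\langle\dot P(I),P(I')\rangle=-\langle\dot P(I'),P(I)\rangle=0 .
\]
So $\mathcal K$ is parallel, and one of $\mathcal K$ and $\mathcal K^\perp$ is a parallel line bundle in $\Lambda^+$. A suitably normalized local section of this line bundle is a parallel orthogonal complex structure. The metric is thus K\"ahler--Einstein on an open set. Di Scala's theorem gives $\kappa=0$, a contradiction.
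\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmG2} in the coassociative case:}
Let $\varphi$ be the $G_2$ three-form on $\R^7$, so that $\varphi|_M=0$. For a suitable orientation of $M$, the map $\xi\mapsto(\iota_\xi\varphi)|_M$ is a homothety from $T^\perp M$ onto $\Lambda^-$ (see \cite{Mc}). Let $\xi_1,\xi_2,\xi_3$ be the orthonormal normal frame corresponding to $J_1,J_2,J_3$, and let $\omega_a=(\iota_{\xi_a}\varphi)|_M$.

Differentiating $\varphi|_M=0$ in the direction $X$ gives $\sum_a(A_{\xi_a}X)^\flat\wedge\omega_a=0$. Applying the Hodge star, we obtain $\sum_aJ_aA_{\xi_a}=0$. Write $A_{\xi_a}=\sum_{i,b}P^i_{ab}I_iJ_b$. Then $\sum_{a,b}P^i_{ab}J_aJ_b=0$ for each $i$. This says that the $3\times3$ matrices $P^i$ are symmetric and trace-free. Consequently,
\[
\sum_aA_{\xi_a}^2=\sum_i|P^i|^2\,\mathrm{Id}+2\sum_{i<j}\sum_{a<b}[P^i,P^j]_{ab}\,I_iI_jJ_aJ_b .
\]

By \eqref{einstein}, the matrices $P^1,P^2,P^3$ commute. They can be diagonalized simultaneously, and the trace-free diagonal matrices form a space of dimension two. So they are linearly dependent, which means that $\ker P\ne0$. Proposition \ref{propFour} completes the proof.
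\qed

\section{Einstein associative submanifolds}

Let $M^3\subset\R^7$ be associative and let $\{e_1,e_2,e_3\}$ be an oriented orthonormal frame, so that $e_1\times e_2=e_3$. The maps $\xi\mapsto\xi\times e_a$, $a=1,2,3$, are orthogonal complex structures on the normal space. They satisfy the quaternion relations (see \cite{HL,Mc}), and we denote them by $\mathbf i,\mathbf j,\mathbf k$. Write $h_{ab}=h(e_a,e_b)$. The normal part of the derivative of $e_1\times e_2=e_3$ is equivalent to
\begin{equation}\label{assoc}
\mathbf ih_{1b}+\mathbf jh_{2b}+\mathbf kh_{3b}=0,\qquad b=1,2,3 .
\end{equation}

\begin{lemma}\label{lemOct}
If \eqref{einstein} holds with $\kappa=2$, then at each point there is an orthonormal frame in which $h_{11}=h_{22}=h_{33}=0$ and $h_{12},h_{13},h_{23}$ are orthonormal.
\end{lemma}

\begin{proof}
The general trace-free solution of \eqref{assoc} depends on three normal vectors $u,y,w$:
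\begin{align*}
h_{11}&=u, & h_{22}&=-\tfrac12u-\tfrac12\mathbf ky+w, & h_{33}&=-\tfrac12u+\tfrac12\mathbf ky-w,\\
h_{12}&=y-\tfrac12\mathbf ku, & h_{13}&=-\mathbf iy+\tfrac12\mathbf ju, & h_{23}&=\tfrac12\mathbf jy-\mathbf iw .
\end{align*}
Substitution into \eqref{einstein} gives
\begin{align}
&\tfrac32|u|^2+2|y|^2=2, && \tfrac52|u|^2+5|y|^2+4|w|^2=6,\label{a1}\\
&\langle u,y\rangle+2\langle y,w\rangle=0, && \langle\mathbf iu,y\rangle+2\langle\mathbf iy,w\rangle=0,\label{a2}\\
&3\langle\mathbf ku,y\rangle+2\langle u,w\rangle=0, && 3\langle\mathbf ju,y\rangle-2\langle\mathbf iu,w\rangle=0.\label{a3}
\end{align}
Here \eqref{a1} consists of the $(1,1)$-entry and the trace, and \eqref{a2} of the $(1,2)$- and $(1,3)$-entries. Equation \eqref{a3} consists of the difference of the last two diagonal entries and the $(2,3)$-entry.

Choose $e_1$ to minimize $|h(v,v)|^2$ over unit vectors $v$. The mean of this function over the unit sphere is $\frac2{15}|h|^2=\frac45$, so $|u|^2\le\frac45$. Since $e_1$ is a critical point, $u$ is orthogonal to $h_{12}$ and $h_{13}$. This means that $y\perp u,\mathbf iu$. Then $w\perp y,\mathbf iy$ by \eqref{a2}. Also $y\neq0$, since otherwise \eqref{a1} would give $|u|^2=\frac43$.

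Suppose that $u\ne0$. Then $\Span\{y,\mathbf iy\}=\Span\{\mathbf ju,\mathbf ku\}$, and hence $w\in\Span\{u,\mathbf iu\}$. Now \eqref{a3} gives $|w|^2=\frac94|y|^2$, and \eqref{a1} gives $|u|^2=1$. This contradicts $|u|^2\le\frac45$.

Thus $u=0$, and \eqref{a1} gives $|y|=1$ and $|w|=\frac12$. We can write $w=(\lambda\mathbf j+\nu\mathbf k)y$ with $\lambda^2+\nu^2=\frac14$. Then
\[
h_{22}=-h_{33}=\big(\lambda\mathbf j+(\nu-\tfrac12)\mathbf k\big)y,\qquad h_{23}=\big((\nu+\tfrac12)\mathbf j-\lambda\mathbf k\big)y .
\]
These two vectors are linearly dependent. Hence $h(v,v)=\cos2\theta\,h_{22}+\sin2\theta\,h_{23}$ vanishes for some $v=\cos\theta\,e_2+\sin\theta\,e_3$.

Rotate $e_2,e_3$ so that $e_2=v$. In the new frame $u=0$ and $w=\frac12\mathbf ky$. So the diagonal entries of $h$ vanish, and $h_{12}=y$, $h_{13}=-\mathbf iy$ and $h_{23}=\mathbf jy$ are orthonormal.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmG2} in the associative case:}
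Suppose that $\kappa>0$ and rescale so that $\kappa=2$. Then $\Ric=-2g$. In the frame of Lemma \ref{lemOct},
\[
|h(v,v)|^2=4(v_1^2v_2^2+v_1^2v_3^2+v_2^2v_3^2).
\]
The zeros of this function on the unit sphere are the vectors $\pm e_a$, and they are non-degenerate minima. So the frame can locally be chosen smooth.

For $a\ne b$, take the inner product of the Codazzi equation $(\nabla_{e_a}h)(e_b,e_b)=(\nabla_{e_b}h)(e_a,e_b)$ with $h_{ab}$. By Lemma \ref{lemOct}, the left hand side gives $-2g(\nabla_{e_a}e_b,e_a)$ and the right hand side gives $0$. Hence the only connection coefficients which can be non-zero are, up to sign,
\[
\gamma_1=g(\nabla_{e_1}e_2,e_3),\qquad \gamma_2=g(\nabla_{e_2}e_3,e_1),\qquad \gamma_3=g(\nabla_{e_3}e_1,e_2).
\]
In particular, $\nabla_{e_1}e_1=0$, $\nabla_{e_2}e_1=-\gamma_2e_3$ and $\nabla_{e_3}e_1=\gamma_3e_2$.

Apply the identity $\Ric(V,V)=\Div(\nabla_VV)-V(\Div V)-\tr(\nabla V\circ\nabla V)$ to $V=e_1$. It gives $\Ric(e_1,e_1)=2\gamma_2\gamma_3$. By cyclic symmetry,
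\[
\gamma_2\gamma_3=\gamma_3\gamma_1=\gamma_1\gamma_2=-1 .
\]
Then $(\gamma_1\gamma_2\gamma_3)^2=-1$, which is impossible. So $\kappa=0$, and the proof of Theorem \ref{thmG2} is complete.
\qed

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{Br} R. L. Bryant, \emph{Minimal surfaces of constant curvature in $S^n$}, Trans. Amer. Math. Soc. \textbf{290} (1985), 259--271.

\bibitem{CO} B.-Y. Chen and K. Ogiue, \emph{On totally real submanifolds}, Trans. Amer. Math. Soc. \textbf{193} (1974), 257--266.

\bibitem{CHMV} X. Cheng, Z. Hu, M. Moruz and L. Vrancken, \emph{On product minimal Lagrangian submanifolds in complex space forms}, J. Geom. Anal. \textbf{31} (2021), 1934--1964.

\bibitem{DS} A. J. Di Scala, \emph{Minimal immersions of K\"ahler manifolds into Euclidean spaces}, Bull. London Math. Soc. \textbf{35} (2003), 825--827.

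\bibitem{DVW} B. Dioos, L. Vrancken and X. Wang, \emph{Lagrangian submanifolds in the homogeneous nearly K\"ahler $S^3\times S^3$}, Ann. Global Anal. Geom. \textbf{53} (2018), 39--66.

\bibitem{Ej} N. Ejiri, \emph{Totally real minimal immersions of $n$-dimensional real space forms into $n$-dimensional complex space forms}, Proc. Amer. Math. Soc. \textbf{84} (1982), 243--246.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{HLV} Z. Hu, H. Li and L. Vrancken, \emph{On four-dimensional Einstein affine hyperspheres}, Differential Geom. Appl. \textbf{50} (2017), 20--33.

\bibitem{HLX} Z. Hu, M. Li and C. Xing, \emph{On $C$-totally real minimal submanifolds of the Sasakian space forms with parallel Ricci tensor}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{116} (2022).

\bibitem{LMVVW} H. Li, H. Ma, J. Van der Veken, L. Vrancken and X. Wang, \emph{Minimal Lagrangian submanifolds of the complex hyperquadric}, Sci. China Math. \textbf{63} (2020), 1441--1462.

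\bibitem{Lo} J. D. Lotay, \emph{Associative submanifolds of the 7-sphere}, Proc. London Math. Soc. \textbf{105} (2012), 1183--1214.

\bibitem{Ma} Y. Matsuyama, \emph{Minimal Einstein submanifolds with codimension two}, Tensor (N.S.) \textbf{52} (1993), 61--68.

\bibitem{Mc} R. C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. \textbf{6} (1998), 705--747.

\bibitem{Mo} J. D. Moore, \emph{Isometric immersions of space forms in space forms}, Pacific J. Math. \textbf{40} (1972), 157--166.

\bibitem{Na} H. Naitoh, \emph{Totally real parallel submanifolds in $P^n(c)$}, Tokyo J. Math. \textbf{4} (1981), 279--306.

\bibitem{Si} M. F. Singer, \emph{The model theory of ordered differential fields}, J. Symbolic Logic \textbf{43} (1978), 82--91.

\bibitem{Tr} M. Tressl, \emph{A structure theorem for differential algebras}, Differential Galois theory (B\k{e}dlewo, 2001), Banach Center Publ. \textbf{58} (2002), 201--206.

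\end{thebibliography}
\end{document}
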